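\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\hL{\widehat{\Lambda}}
\def\hS{\widehat{S}}
\def\jm{\langle\mu\rangle}

\begin{document}
\title{The amoeba formula for generic boundary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

In 1960 Schmidt and Spitzer \cite{SS} located the eigenvalues of large
banded Toeplitz matrices, and seven years later Hirschman \cite{Hi} found
their density. Write $\nu(A)$ for the probability measure counting the
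eigenvalues of a matrix $A$. By Jensen's formula, their results take the
form of the following

\medskip
\noindent\textbf{Limit Theorem:} \emph{Let $h=\sum h_az^a$ be a Laurent
polynomial with poles at $0$ and $\infty$. As $N\to\infty$, the measures
$\nu\big((h_{x-y})_{1\le x,y\le N}\big)$ converge to
$\frac1{2\pi}\Delta U$, where}
\[
U(E):=\min_{\mu\in\RR}\ \frac1{2\pi}\int_0^{2\pi}
\log|h(e^{\mu+i\theta})-E|\,d\theta .
\]

Take for instance $h=z+c/z$ with $0<c<1$. The image of the unit circle is
an ellipse, but the eigenvalues fill the segment $[-2\sqrt c,2\sqrt c]$.
The finite matrices for $h(z)$ and $h(e^\mu z)$ are conjugate, so they
cannot prefer one circle to another.

We are concerned with the same problem in $d\ge2$ variables. Let
\[
h(z)=\sum_{a\in\ZZ^d}h_az^a,\qquad h_a\in M_q(\CC),
\]
be a finite sum. For $S\subset\ZZ^d$ put $\hS:=S\times\{1,\dots,q\}$. We
call $v=(x,i)\in\widehat{\ZZ^d}$ a \emph{state}, and $x$ its
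\emph{position}. The infinite matrix $T(h)$ has entry $(h_{x-y})_{ij}$ in
row $(x,i)$ and column $(y,j)$. Its submatrix with rows $X$ and columns
$Y$ is denoted $T_{X,Y}(h)$, and $T_X:=T_{X,X}$.

Fix a Lipschitz function $\gamma$ on $\RR^d$ which is positive away from
$0$ and positively homogeneous of degree one, and set
\[
\Lambda_t:=\{x\in\ZZ^d\mid\gamma(x)\le t\}.
\]
This allows for balls, cubes, and the dilates of any convex body about an
interior point. With $dz$ the Haar probability measure on
$\TT^d=\{|z_1|=\dots=|z_d|=1\}$, define
\begin{equation}\label{U}
R_E(\mu):=\int_{\TT^d}\log|\det(h(e^\mu z)-E)|\,dz,\qquad
U(E):=\inf_{\mu\in\RR^d}R_E(\mu).
\end{equation}
Thus $R_E$ is the Ronkin function of the hypersurface $\det(h-E)=0$, and
$U(E)$ is the infimum of its logarithmic Mahler measures over all
translates of $\TT^d$.

In their work on the non-Hermitian skin effect, Wang, Song and Wang
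\cite{WSW} proposed that the eigenvalues of a large sample with a generic
boundary obey the \emph{amoeba formula}
\begin{equation}\label{AF}
\nu\longrightarrow\frac1{2\pi q}\Delta U .
\end{equation}
Some genericity is needed. The spectrum can depend on the shape of the
sample (see \cite{XXH}), and Example \ref{square} below proves that
\eqref{AF} can fail on a square. The numerical evidence in \cite{WSW}
indicates that a random potential at the boundary restores it.

\medskip
\noindent\underline{Question 1}: \emph{Does \eqref{AF} hold, whatever the
shape of the sample, if a generic potential is placed near the boundary
and the interior is left untouched?}
\medskip

An infinite potential at a site deletes that site. So there is a companion
problem with no randomness in it, which asks for a Szeg\H{o} limit theorem
for symbols that may vanish on every translate of $\TT^d$.

\medskip
\noindent\underline{Question 2}: \emph{Let $f$ be a scalar Laurent
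polynomial. How fast does $\det T_X(f)$ grow, when $X$ is obtained from
$\Lambda_L$ by the best choice of deletions near the boundary?}
\medskip

Two definitions are needed for the answers. Draw an arrow $v\to v'$
whenever $v\ne v'$ and $T(h)_{vv'}\ne0$. We say $h$ is \emph{strongly
connected} if every state can be reached from every other along
arrows.\footnote{For $q=1$ this says that the exponents of $h$ generate
$\ZZ^d$ and that $0$ is interior to its Newton polytope. If $h$ is not
strongly connected, then $T(h)$ is block triangular, and remains so after
adding any diagonal matrix.}
A complex random variable $\xi$ is \emph{diffuse}, with constants
$\kappa,\beta>0$, if $|\xi|\le1$ and
\[
\PP(|\xi-z|\le t)\le\kappa t^\beta\qquad(z\in\CC,\ t>0).
\]
The uniform distributions on $[-1,1]$ and on the unit circle are examples.
Throughout, $L$ runs over the positive integers and
\begin{equation}\label{delta}
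0<\delta\le\frac1{6d+12},\qquad w:=L^{1-\delta}.
\end{equation}

\begin{thm}\label{A}
Let $d\ge2$ and let $h$ be strongly connected. Let $V_L$ be the diagonal
matrix with entries $0$ on $\hL_{L-w}$ and $\varepsilon_L\xi_v$ at
$v\in\hL_L\setminus\hL_{L-w}$. Here the $\xi_v$ are independent and
diffuse with fixed constants, $0<\varepsilon_L\le1$, and
$\log(1/\varepsilon_L)=o(L^\delta)$. Then almost surely
\[
\nu\big(T_{\hL_L}(h)+V_L\big)\longrightarrow\frac1{2\pi q}\Delta U
\qquad\text{weakly as }L\to\infty .
\]
\end{thm}

\begin{thm}\label{B}
Let $d\ge2$ and let $f$ be a strongly connected scalar Laurent polynomial.
Then
\[
\max_{\Lambda_{L-w}\subset X\subset\Lambda_L}
\frac{\log|\det T_X(f)|}{|\Lambda_L|}
=\min_{\mu\in\RR^d}\int_{\TT^d}\log|f(e^\mu z)|\,dz
+O(L^{-\delta}\log^2L).
\]
\end{thm}

So the perturbation in Theorem \ref{A} touches a vanishing fraction of the
sites, all of them near the boundary, and it may be smaller than any power
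of $1/L$. Neither theorem assumes that the coefficients of the symbol are
generic, or that its hypersurface is smooth.

The multidimensional Szeg\H{o} theorems of Linnik and Doktorskii
\cite{Li,Do} require a symbol with a continuous logarithm. After rescaling
$z$, they can apply only to those $E$ for which $\det(h-E)$ has no zeros on
some translate of $\TT^d$. For $d=1$ and $q>1$, see Widom \cite{Wi} and the
recent discussion of the amoeba formula in \cite{KP}. Dense random
perturbations have been studied by \'Sniady \cite{Sn}, and for banded
Toeplitz matrices in \cite{BPZ,SV}. They do not commute with diagonal
conjugation, and they lead to the potential $R_E(0)$ rather than $U(E)$. We
know of no earlier theorem for $d\ge2$ that obtains \eqref{AF} from a
perturbation confined to the boundary region.

The upper bounds in both theorems are easy, and the work lies in finding a
large principal minor. In \S1 we find large minors whose sets of rows and
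columns differ, but only along the boundary. An inequality of Gurvits
\cite{Gu} converts such minors into principal ones, at the price of
minimizing over all diagonal weights $e^\varphi$ (\S2.1). We then show that
a competitive weight has controlled total variation near the boundary
(\S2.2). Translating the minors of \S1 lets us replace it by a smooth
weight, and convexity shows that a smooth weight does no better than a
linear one (\S2.3). Both theorems are deduced in \S3.

Two of these ideas come from elsewhere. Capacity inequalities were used
for constrained subdeterminant problems in \cite{NS,AO}, and Murota's
valuated matroid intersection theorem \cite{Mu} is their nonarchimedean
counterpart. The functional $\sum R(\nabla\varphi)$ of \S1.2 is dual to the
surface tension in the variational principle for dimers \cite{CKP,KOS}.
There all terms of the determinant have the same sign, whereas here they
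may cancel.

Two stronger statements are not proved here. One would like to take $w$
bounded, as in the numerical experiments; our smoothing step needs more
room, although we have not tried to optimize \eqref{delta}. One would also
like to prove \eqref{AF} for a fixed symbol on a ball, with no perturbation
at all. In that direction, Corollary \ref{env} shows (for $q=1$) that a
limit law which is insensitive to deletions near the boundary can only be
\eqref{AF}.

\section{\textbf{Ronkin functions and non-principal minors}}

In this section $d\ge1$. Let $F=\sum F_az^a$ be a $q\times q$ Laurent
polynomial with exponents in $[-r,r]^d$, $r\ge1$, and with
$P:=\det F\not\equiv0$. Write
\[
F^\mu(z):=F(e^\mu z),\qquad
R(\mu):=\int_{\TT^d}\log|\det F^\mu|\,dz,\qquad \jm:=1+|\mu|.
\]
Constants $C,c>0$ may change from line to line. They may depend on $F$,
$\gamma$ and $\delta$, but not on $L$, $\mu$, or the weights $\varphi$
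below. We always take $L$ large. Note that
$|\Lambda_t|=t^d\operatorname{vol}\{\gamma\le1\}+O(t^{d-1})$.

\subsection{Negative moments}

One estimate will serve both for integrals over $\TT^d$ and for the random
potential.

\begin{lem}\label{mom}
Let $\xi_1,\dots,\xi_m$ be independent and diffuse with constants
$\kappa,\beta$. Let $p$ be a polynomial of degree at most $k$ in each
variable ($k\ge1$), and let $c_0\ne0$ be any one of its coefficients. Then
with $\alpha:=\beta/2k$ and a constant $A=A(\kappa,\beta)$,
\[
\EE\,|p(\xi_1,\dots,\xi_m)|^{-\alpha}\le A^m|c_0|^{-\alpha}.
\]
\end{lem}

\begin{proof}
Integrating the tail bound gives $\EE|\xi-z|^{-\beta/2}\le1+\kappa$.
Treating $|z|\le2$ and $|z|>2$ separately, we get
\[
\EE\left(\frac{\max(1,|z|)}{|\xi-z|}\right)^{\beta/2}
\le2^{\beta/2}(1+\kappa).
\]
If $m=1$ and $p=p_0\prod(z-z_j)$, then
$|c_0|\le2^k|p_0|\prod\max(1,|z_j|)$. H\"older's inequality gives the claim
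with $A=2^\beta(1+\kappa)$.

In general write $p=\sum_jp_j(z_1,\dots,z_{m-1})z_m^j$, with $c_0$ a
coefficient of $p_j$. The expectation over $\xi_m$ is at most
$A|p_j(\xi_1,\dots,\xi_{m-1})|^{-\alpha}$, and we conclude by induction.
\end{proof}

Apply this to a monomial multiple of $P(e^\mu z)=\sum P_ae^{a\cdot\mu}z^a$,
with $z$ uniform on $\TT^d$. By Jensen's inequality,
\begin{equation}\label{trop}
\Big|R(\mu)-\max_{P_a\ne0}\big(\log|P_a|+a\cdot\mu\big)\Big|\le C .
\end{equation}
The Ronkin function is convex (see \cite{PR}). Hence \eqref{trop} makes it
globally Lipschitz, and $|R(\mu)|\le C\jm$. Cramer's rule and the Lemma
also give, for some $\alpha>0$,
\begin{equation}\label{inv}
\sup_{\TT^d}\|F^\mu\|\le e^{C\jm},\qquad
\int_{\TT^d}\|F^\mu(z)^{-1}\|^\alpha\,dz\le e^{C\jm}.
\end{equation}

\subsection{Gram determinants}

A \emph{weight} is a real function $\varphi$ on the set of states. A
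function on $\RR^d$ defines a weight through the position, and
$\mu\in\RR^d$ stands for the weight $x\mapsto\mu\cdot x$. Put
$\varphi(X):=\sum_{v\in X}\varphi(v)$. For finite sets of states with
$|X|=|Y|$, define
\[
D_\varphi(X,Y):=\log|\det T_{X,Y}(F)|+\varphi(X)-\varphi(Y)
\ \in[-\infty,\infty).
\]
This is the logarithm of the absolute value of a minor of the matrix
$\big(e^{\varphi(v)}T(F)_{vv'}e^{-\varphi(v')}\big)$. If it is finite, then
some term of the determinant is nonzero, so that
\begin{equation}\label{match}
\text{some bijection $X\to Y$ moves each position by at most $r\sqrt d$.}
\end{equation}

For finite $S\subset\ZZ^d$, let $M$ consist of the rows $\hS$ of the
weighted matrix, and set $\Gamma(S,\varphi):=\frac12\log\det MM^*$. By the
Cauchy--Binet formula,
\begin{equation}\label{CB}
e^{2\Gamma(S,\varphi)}=\sum_Ye^{2D_\varphi(\hS,Y)} .
\end{equation}
We shall repeatedly use Fischer's inequality: the determinant of a positive
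semidefinite matrix is at most the product of the determinants of its
diagonal blocks. In particular, $\Gamma$ is subadditive under partitions
of $S$.

\begin{lem}\label{gram}
\emph{(i)} For every finite $S$, we have $\Gamma(S,\mu)\ge|S|R(\mu)$.

\emph{(ii)} If $S$ is a lattice cube with $\ell^d$ points, then
\[
\Gamma(S,\mu)\le|S|R(\mu)+C\jm\,\ell^{d-1}\log(2\ell).
\]
\end{lem}

\begin{proof}
For a linear weight we have $MM^*=T_{\hS}(W)$, where
$W:=F^\mu(F^\mu)^*$ on $\TT^d$.

(i) This is the classical argument of Szeg\H{o}. Identify vectors supported
on $\hS$ with $\CC^q$-valued trigonometric polynomials, and take an
orthonormal eigenbasis $\{g_j\}$ of $T_{\hS}(W)$. Jensen's inequality gives
$\log\langle Wg_j,g_j\rangle\ge\langle(\log W)g_j,g_j\rangle$. The right-hand
sides sum to $|S|\int\operatorname{tr}\log W\,dz=2|S|R(\mu)$.

(ii) Enlarge $S$ to a cube of side $\ell_1:=\ell+2r$. For $z\in\TT^d$, let
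$K_z$ be the matrix on the larger cube with $(x,y)$ block
\[
\ell_1^{-d}\sum_{\zeta}W(z\zeta)(z\zeta)^{y-x}
=\sum_{k\in\ZZ^d}W_{x-y+\ell_1k}\,z^{\ell_1k},
\]
where $\zeta$ runs over the $\ell_1$-torsion of $\TT^d$. Its eigenvalues are
those of the matrices $W(z\zeta)$. Since $W$ has exponents in
$[-2r,2r]^d$, the matrix $T_{\hS}(W)$ is a principal submatrix of $K_z$.
Interlacing of eigenvalues gives, for almost every $z$,
\[
2\Gamma(S,\mu)\le\log\det K_z+q(\ell_1^d-\ell^d)\log\|K_z^{-1}\| .
\]
Now integrate over $z$. The first term gives $2\ell_1^dR(\mu)$. For the
second, \eqref{inv} yields
\[
\int\log\|K_z^{-1}\|\,dz\le\frac2\alpha\log\int\sum_\zeta
\|F^\mu(z\zeta)^{-1}\|^\alpha dz\le C\jm\log(2\ell).\qedhere
\]
\end{proof}

For the rest of this section, $S=\Lambda_t$ with $L/2\le t\le L$. The upper
bound persists for weights that are only locally close to linear.

\begin{prop}\label{up}
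Let $\varphi\in C^2(\RR^d)$ satisfy $|\nabla\varphi|\le K$ and
$\|\nabla^2\varphi\|\le1/L$, where $K\ge1$. Then
\[
\Gamma(S,\varphi)\le\sum_{x\in S}R(\nabla\varphi(x))+CKL^{d-1/2}\log L .
\]
\end{prop}

\begin{proof}
Let $\ell:=\lfloor\sqrt L\rfloor$. Partition $S$ into $O(L^d/\ell^d)$ cubes
of side $\ell$ and $O(\ell L^{d-1})$ single points.

For a piece $Q$, let $\mu_Q$ be the gradient of $\varphi$ at one of its
points. Within bounded distance of $Q$ we have
$|\nabla\varphi-\mu_Q|\le C\ell/L$. So \eqref{match} and \eqref{CB} give
\[
\Gamma(Q,\varphi)\le\Gamma(Q,\mu_Q)+C|Q|\ell/L .
\]
As $R$ is Lipschitz, $|Q|R(\mu_Q)$ differs from
$\sum_{x\in Q}R(\nabla\varphi(x))$ by $O(|Q|\ell/L)$. Apply Lemma
\ref{gram}(ii) to each piece, a point being a cube of side $1$, and sum. The
total error is at most
$C\big(L^{d-1}\ell+KL^d\ell^{-1}\log L+K\ell L^{d-1}\big)$.
\end{proof}

\subsection{A large minor containing the interior}

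Lemma \ref{gram}(i) and \eqref{CB} provide a large minor, but it might omit
columns in the interior of $S$. We now rule this out. With
$Q_r:=[-r,r]^d\cap\ZZ^d$, put
\[
S^-:=\{x\mid x+Q_r\subset S\},\qquad S^+:=S+Q_r .
\]
For a weight $\psi$ define
\begin{equation}\label{GS}
G_S(\psi):=\max\big\{D_\psi(\hS,Y)\ \big|\
\widehat{S^-}\subset Y\subset\widehat{S^+},\ |Y|=|\hS|\big\}.
\end{equation}

\begin{prop}\label{low}
For all $\mu\in\RR^d$, we have
$G_S(\mu)\ge|S|R(\mu)-C\jm L^{d-1}\log L$.
\end{prop}

\begin{proof}
The nonzero columns of $M$ lie in $\widehat{S^+}$. Write $M=(M_1\ M_2)$,
where $M_1$ consists of the columns $\widehat{S^-}$, and $M_2$ of the
remaining $N=O(L^{d-1})$ columns of $\widehat{S^+}$.

Let $g$ be a unit vector supported on $\widehat{S^-}$, viewed as a
trigonometric polynomial. Then $F^\mu g$ is supported on $\hS$, so
$\|M_1g\|^2=\int|F^\mu g|^2dz$. Also $|g|^2\le|S|$ on $\TT^d$. By
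\eqref{inv} there is $\tau\le\exp(C\jm\log L)$ such that
$\|(F^\mu)^{-1}\|\le\tau$ off a set of measure $1/(2|S|)$. That set carries
at most half of $\int|g|^2$. Hence $\|M_1g\|^2\ge1/(2\tau^2)$.

Multiplying on the left by a unitary matrix, we may therefore assume
\[
M=\begin{pmatrix}A_1&A_2\\0&A_3\end{pmatrix},
\]
where $A_1$ is square, $\|A_1^{-1}\|\le\sqrt2\,\tau$, and
$\|A_2\|\le e^{C\jm}$. Since $A_2$ has rank at most $N$, Fischer's
inequality gives
\begin{align*}
\det MM^*&\le\det(A_1A_1^*+A_2A_2^*)\det A_3A_3^*\\
&\le\big(1+\|A_1^{-1}A_2\|^2\big)^N\,|\det A_1|^2\det A_3A_3^* .
\end{align*}
By Cauchy--Binet applied to $A_3$, the product
$|\det A_1|^2\det A_3A_3^*$ is the sum of $e^{2D_\mu(\hS,Y)}$ over the sets
$Y$ in \eqref{GS}. There are at most $2^N$ of them. The claim now follows
from Lemma \ref{gram}(i).
\end{proof}

\section{\textbf{Passing to principal minors}}

From now on $d\ge2$, $h$ is strongly connected, and $F=h-E$. We discard the
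finitely many $E$ with $\det F\equiv0$; there are none if $q=1$. Then
$R=R_E$. Put
\[
\eta:=L^{-\delta},\qquad b:=w/10=\eta L/10,\qquad
B:=\hL_L\setminus\hL_{L-w},
\]
so that $|B|=O(\eta L^d)$.

\begin{defn}
A set of states $X$ is \textbf{admissible} if
$\hL_{L-w}\subset X\subset\hL_L$. For a weight $\varphi$, let $G(\varphi)$
be the maximum of $D_\varphi(X,Y)$ over admissible $X,Y$ with $|X|=|Y|$.
\end{defn}

\subsection{The capacity inequality}

A principal minor does not depend on the weight, so its logarithm is at
most $\inf_\varphi G(\varphi)$. The converse holds up to a negligible error,
thanks to the following result.

\begin{fact}[Gurvits \cite{Gu}]\label{gur}
Let $p(y_1,\dots,y_m)$ be homogeneous of degree $m$, with nonnegative
coefficients, and with no zero in $\{\operatorname{Re}y_j>0\ \forall j\}$.
Then the coefficient of $y_1\cdots y_m$ in $p$ is at least
\[
\frac{m!}{m^m}\ \inf_{y_j>0}\frac{p(y)}{y_1\cdots y_m}.
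\]
\end{fact}

\begin{prop}\label{cap}
Some admissible $X$ satisfies
\[
\log|\det T_X(F)|\ge\inf_\varphi G(\varphi)-|B| .
\]
\end{prop}

\begin{proof}
Let $A:=T_{\hL_L}(F)$ and $m:=|B|$. In variables $(y_v)_{v\in B}$, define
\[
p(y):=\sum_{X,Y}|\det A_{X,Y}|^2
\prod_{v\in B\cap Y}y_v\prod_{v\in B\setminus X}y_v ,
\]
the sum being over admissible pairs with $|X|=|Y|$. This is homogeneous of
degree $m$. If $p\equiv0$, then $G\equiv-\infty$ and there is nothing to
prove.

Suppose first that the block $A_0$ of $A$ on $\hL_{L-w}$ is invertible, with
Schur complement $\Sigma$. Then
$|\det A_{X,Y}|=|\det A_0|\,|\det\Sigma_{B\cap X,B\cap Y}|$. Cauchy--Binet
for the $m\times2m$ matrix $(\Sigma\ \ 1)$ gives
\[
p(y)=|\det A_0|^2\det\big(\Sigma\operatorname{diag}(y)\Sigma^*
+\operatorname{diag}(y)\big).
\]
When all $\operatorname{Re}y_v>0$, the last matrix has positive definite
Hermitian part, so $p(y)\ne0$. If $A_0$ is singular, the same nonvanishing
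follows from Hurwitz's theorem, on replacing $A$ by $A+\epsilon$ and letting
$\epsilon\to0$.

The coefficient of $\prod y_v$ in $p$ is $\sum_X|\det A_{X,X}|^2$, a sum of
$2^m$ terms. At $y_v=e^{-2\varphi(v)}$ we have
\[
\frac{p(y)}{\prod y_v}=\sum_{X,Y}e^{2D_\varphi(X,Y)}\ge e^{2G(\varphi)} .
\]
Since $m!/m^m\ge e^{-m}$, Fact \ref{gur} provides an $X$ with
$|\det A_{X,X}|^2\ge(2e)^{-m}e^{2\inf G}$. Finally, $2e<e^2$.
\end{proof}

\subsection{The variation of a weight}

It remains to bound $G(\varphi)$ from below for an arbitrary weight. We
begin with a crude bound that leaves most of $B$ unused.

\begin{lem}\label{seed}
The following holds for almost every $E\in\CC$, and for every $E$ if $q=1$.
For all large $L$ and every weight $\varphi$, there are sets
\[
\hL_{L-10b}\subset X_*,Y_*\subset\hL_{L-17b/2}
\]
with $|X_*|=|Y_*|$ and $D_\varphi(X_*,Y_*)\ge-CL^d\log L$.
\end{lem}

\begin{proof}
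For general $q$, take $X_*=Y_*=\hL_{L-9b}$, and let
$\lambda_1,\dots,\lambda_n$ be the eigenvalues of $T_{X_*}(h)$. The
arithmetic--geometric mean inequality gives
\[
|\det T_{X_*}(h-E)|^{-3/(2n)}\le\frac1n\sum_j|E-\lambda_j|^{-3/2}.
\]
The integral of the right side over a fixed disk is bounded uniformly in
$L$. So the set of $E$ in the disk with $|\det T_{X_*}(h-E)|<L^{-n}$ has area
$O(L^{-3/2})$. Now apply the Borel--Cantelli lemma.

Let $q=1$, and let $a$ be a vertex of the Newton polytope of $F$. Order
$\ZZ^d$ by a generic linear form whose maximum on the polytope is attained
at $a$. For any finite $X$, the matrix
$T_{X,X-a}(F)=(F_{a+x-x'})_{x,x'\in X}$ is then triangular, with diagonal
entries $F_a$.

Since $0$ lies in the polytope, there are vertices $a_1,\dots,a_k$,
repetitions allowed, with sum zero. Put
$X_j:=\Lambda_{L-9b}-(a_1+\dots+a_j)$, so that $X_k=X_0$. The numbers
$\varphi(X_{j-1})-\varphi(X_j)$ sum to zero, hence one of them is
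nonnegative. For that $j$ we have
$D_\varphi(X_{j-1},X_j)\ge|X_0|\log|F_{a_j}|\ge-CL^d$.
\end{proof}

Fix such an $E$ for the rest of the section. Consider the shells
\[
\mathcal S_1:=\{L-8b\le\gamma\le L-b\}\ \supset\
\mathcal S_2:=\{L-7b\le\gamma\le L-2b\}
\]
in $\RR^d$. Let $\operatorname{Var}(\varphi)$ be the sum of
$|\varphi(v)-\varphi(v')|$ over all pairs of states whose positions lie in
$\mathcal S_1$ and are equal or nearest neighbors.

\begin{prop}\label{var}
Every weight satisfies
$G(\varphi)\ge c\operatorname{Var}(\varphi)-CL^d\log L$.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the set of arrows with both ends in
$\{L-33b/4\le\gamma\le L\}$. By strong connectedness and translation
invariance, the two states of each pair in $\operatorname{Var}(\varphi)$ are
joined, in either direction, by a path of arrows of bounded length. These
paths lie in $\mathcal A$, and each arrow occurs in boundedly many of them.
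Hence
\begin{equation}\label{arrows}
\operatorname{Var}(\varphi)\le
C\sum_{(v\to v')\in\mathcal A}\big(\varphi(v)-\varphi(v')\big)_+ .
\end{equation}

Call two arrows equivalent if they differ by a translation in $(2r+1)\ZZ^d$.
There are boundedly many classes, so one of them contributes at least
$c\operatorname{Var}(\varphi)$ to the sum in \eqref{arrows}. Let
$v_j\to v_j'$ be its arrows with $\varphi(v_j)>\varphi(v_j')$, and put
\[
X:=X_*\cup\{v_j\},\qquad Y:=Y_*\cup\{v_j'\}.
\]
These sets are admissible. We have $T(F)_{v_jv_k'}=0$ for $j\ne k$, and the
new states are too far from $X_*\cup Y_*$ to be joined to it by an arrow.
So $T_{X,Y}(F)$ is the direct sum of $T_{X_*,Y_*}(F)$ and a diagonal matrix,
whose $O(L^d)$ diagonal entries are bounded away from zero. Therefore
\[
D_\varphi(X,Y)\ge D_\varphi(X_*,Y_*)+c\operatorname{Var}(\varphi)-CL^d .
\qedhere
\]
\end{proof}

\subsection{Reduction to linear weights}

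We can now prove the main estimate.

\begin{thm}\label{main}
Let $E$ be as in Lemma \ref{seed}, with $U(E)>-\infty$. For all large $L$
there is an admissible $X$ with
\[
\log|\det T_X(h-E)|\ge|\Lambda_L|\,U(E)-C\eta L^d\log^2L .
\]
\end{thm}

\begin{proof}
By Proposition \ref{cap}, it suffices to prove this lower bound for
$G(\varphi)$, uniformly in $\varphi$. We may assume
$G(\varphi)\le L^d\log L$. Proposition \ref{var} then gives
\begin{equation}\label{vb}
\operatorname{Var}(\varphi)\le CL^d\log L .
\end{equation}

\smallskip\noindent\underline{Step 1: smoothing.}
Let $\varrho$ be a fixed smooth bump function, rescaled to a probability
density on a ball of radius $cb$ about $0$. Take $c$ so small that
translations by this ball change $\gamma$ by at most $b/2$. Define
\[
\varphi_i^\flat(x):=\varphi(\lfloor x\rfloor,i),\qquad
\Phi_i:=\varrho*\varphi_i^\flat\qquad(x\in\RR^d,\ 1\le i\le q).
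\]
The distributional gradient of $\varphi_1^\flat$ is a measure on the faces of
the unit cubes, and the mass of a face is the jump across it. Since
$\varrho=O(b^{-d})$ and $\nabla\varrho=O(b^{-d-1})$, we get from \eqref{vb}
\begin{equation}\label{sm}
|\Phi_i-\Phi_1|+|\nabla\Phi_1|+b\,\|\nabla^2\Phi_1\|
\le Cb^{-d}\operatorname{Var}(\varphi)\le C\eta^{-d}\log L
\quad\text{on }\mathcal S_2 .
\end{equation}

Because $d\ge2$, any two points of $\mathcal S_2$ are joined in
$\mathcal S_2$ by a path of length $O(L)$. Fixing $x_0\in\mathcal S_2$, we
thus have $|\Phi_1-\Phi_1(x_0)|\le CL\eta^{-d}\log L$ on $\mathcal S_2$.

Let $\chi$ be the convolution of $\varrho$ with the indicator function of
$\{L-6b\le\gamma\le L-3b\}$. It is supported in $\mathcal S_2$, it equals $1$
where $|\gamma-(L-4b)|\le b/2$, and its $k$th derivatives are $O(b^{-k})$.
Hence $\Psi:=\chi\cdot(\Phi_1-\Phi_1(x_0))$ satisfies, on all of $\RR^d$,
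\begin{equation}\label{Psi}
|\nabla\Psi|\le K,\qquad\|\nabla^2\Psi\|\le\frac K{\eta L},\qquad
\text{where }K:=C\eta^{-d-1}\log L .
\end{equation}

\smallskip\noindent\underline{Step 2: translating a minor.}
Put $S:=\Lambda_{L-4b}$. At lattice points we have
\[
\Phi(x,i):=\Phi_i(x)=\sum_{k\in\ZZ^d}p_k\,\varphi(x+k,i),
\]
where $(p_k)$ is a probability vector, independent of $(x,i)$ and supported
in $|k|\le cb+\sqrt d$.

Let $Y$ be any set allowed in \eqref{GS}. When $p_k>0$, the translates
$\hS+k$ and $Y+k$ are admissible, and they define the same submatrix of
$T(F)$ as $\hS$ and $Y$. So
\[
G(\varphi)\ge\sum_kp_kD_\varphi(\hS+k,Y+k)=D_\Phi(\hS,Y).
\]
The difference $\Phi(\hS)-\Phi(Y)$ is unchanged if a constant is added to
$\Phi$. It involves only the $O(L^{d-1})$ states over $S^+\setminus S^-$,
where $\chi=1$. By \eqref{sm}, it therefore differs from
$\Psi(\hS)-\Psi(Y)$ by $O(KL^{d-1})$. Maximizing over $Y$, we obtain
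\begin{equation}\label{red}
G(\varphi)\ge G_S(\Psi)-CKL^{d-1}.
\end{equation}

\smallskip\noindent\underline{Step 3: convexity.}
Let $\mu_0$ be the mean of $\nabla\Psi$ over $S$, and set
$\Psi_0(x):=\Psi(x)-\mu_0\cdot x$. Then
\begin{equation}\label{mean}
|\mu_0|\le K,\qquad|\nabla\Psi_0|\le2K,\qquad
\sum_{x\in S}\nabla\Psi_0(x)=0 .
\end{equation}
Let $|\mu-\mu_0|\le\eta$. By \eqref{match},
\begin{equation}\label{lip}
G_S(\Psi)=G_S(\mu_0+\Psi_0)\ge G_S(\mu+\Psi_0)-C\eta L^d .
\end{equation}

Put $s:=\eta^{2d+4}$. The function $G_S$ is a maximum of affine functions of
the weight, so it is convex. Since
\[
\mu=\tfrac s{1+s}(\mu+\Psi_0)+\tfrac1{1+s}(\mu-s\Psi_0),
\]
we have
\[
s\,G_S(\mu+\Psi_0)\ge(1+s)\,G_S(\mu)-G_S(\mu-s\Psi_0).
\]
Bound $G_S(\mu)$ from below by Proposition \ref{low}. Bound
$G_S(\mu-s\Psi_0)$ from above by \eqref{CB} and Proposition \ref{up}. The
latter applies because, by \eqref{Psi} and \eqref{mean}, the gradient is at
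most $4K$ and the Hessian is at most $sK/(\eta L)\le1/L$. With \eqref{lip}
this gives
\begin{multline*}
G_S(\Psi)\ge|S|R(\mu)
-\frac1s\sum_{x\in S}\big[R(\mu-s\nabla\Psi_0(x))-R(\mu)\big]\\
-C\eta L^d-\frac{CK}sL^{d-1/2}\log L .
\end{multline*}

Now average over $\mu$ against a bump function of radius $\eta$ centered at
$\mu_0$. This replaces $\mu$ by $\mu_0$, and $R$ by a mollification $R_\eta$.
We have $R_\eta\ge U(E)$, and $\|\nabla^2R_\eta\|\le C/\eta$ since $R$ is
Lipschitz. Expand the brackets by Taylor's formula. The linear terms cancel
by \eqref{mean}, and we are left with
\[
G_S(\Psi)\ge|S|\,U(E)
-CL^d\Big(\eta+\frac{sK^2}\eta+\frac{K\log L}{s\sqrt L}\Big).
\]
Here $sK^2/\eta\le C\eta\log^2L$. By \eqref{delta} we have
$L^{-1/2}\le\eta^{3d+6}$, so the last term is also at most $C\eta\log^2L$.
Finally, $|S|=|\Lambda_L|+O(\eta L^d)$ and $KL^{d-1}=O(\eta L^d)$. The bound
for $G(\varphi)$ now follows from \eqref{red}.
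\end{proof}

\section{\textbf{Determinants and eigenvalues}}

\subsection{Proofs of the two theorems}

We first record the upper bound. Let $X$ be admissible, and let $V$ be a
diagonal matrix of norm at most $1$ supported on $B\cap X$. For each fixed
$\mu$,
\begin{equation}\label{upper}
\log|\det(T_X(h-E)+V)|\le|\Lambda_L|\,R_E(\mu)+O(\eta L^d).
\end{equation}
To see this, conjugate by $\operatorname{diag}(e^{\mu\cdot x})$, which fixes
$V$, and apply Fischer's inequality to the Gram matrix of the rows. Each of
the $O(\eta L^d)$ rows in $B$ has bounded norm. The remaining rows contribute
at most $\Gamma(\Lambda_{L-w},\mu)$, since omitting columns cannot increase a
Gram determinant. Proposition \ref{up} then gives \eqref{upper}.

\begin{proof}[Proof of Theorem \ref{B}]
Take $h=f$ and $E=0$. The origin is interior to the Newton polytope, so by
\eqref{trop} the function $R_0$ attains its minimum. Use \eqref{upper} at a
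minimizer, together with Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $H_L:=T_{\hL_L}(h)+V_L$ and
\[
u_L(E):=|\Lambda_L|^{-1}\log|\det(H_L-E)| .
\]
Fix $E$ as in Lemma \ref{seed}. By \eqref{upper},
$\limsup u_L(E)\le U(E)$. For the reverse inequality we may assume
$U(E)>-\infty$. Expand
\[
\det(H_L-E)=\sum_{X\text{ admissible}}\det T_X(h-E)
\prod_{v\in B\setminus X}\varepsilon_L\xi_v .
\]
This polynomial has degree at most one in each $\xi_v$. Since
$|B|\log(1/\varepsilon_L)=o(L^d)$, Theorem \ref{main} shows that it has a
coefficient $c_L$ with $\log|c_L|\ge|\Lambda_L|U(E)-o(L^d)$. By Lemma
\ref{mom} and Markov's inequality,
\[
\PP\Big(|\det(H_L-E)|\le|c_L|\exp(-L^{d-\delta/2})\Big)
\le A^{|B|}\exp\big(-\tfrac\beta2L^{d-\delta/2}\big).
\]
As $|B|=O(L^{d-\delta})$, the right side is summable in $L$. Hence
$u_L(E)\to U(E)$ almost surely.

By Fubini's theorem, almost surely $u_L(E)\to U(E)$ for almost every $E$.
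The norms $\|H_L\|$ are bounded, and $u_L/q$ is an average of the functions
$\log|E-\lambda|$ over the eigenvalues $\lambda$ of $H_L$. So $(u_L)$ is
bounded in $L^2_{\mathrm{loc}}(\CC)$, and it converges to $U$ in
$L^1_{\mathrm{loc}}(\CC)$. Therefore
\[
\nu(H_L)=\frac1{2\pi q}\Delta u_L\longrightarrow\frac1{2\pi q}\Delta U
\]
as distributions. These are probability measures on a fixed disk, so the
convergence is weak.
\end{proof}

\subsection{Unperturbed matrices}

Let $q=1$, and write $u_\nu(E):=\int\log|E-\lambda|\,d\nu(\lambda)$. Let
$\mathcal N$ be the set of all subsequential weak limits of
$\nu(T_{X_L}(h))$, as $(X_L)$ ranges over sequences of admissible sets.

\begin{cor}\label{env}
For every $E\in\CC$, we have $U(E)=\max_{\nu\in\mathcal N}u_\nu(E)$. In
particular, if $\mathcal N$ has only one element, that element is
$\frac1{2\pi}\Delta U$.
\end{cor}

\begin{proof}
Weak convergence of measures on a fixed disk implies
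$L^1_{\mathrm{loc}}$ convergence of their potentials. So for
$\nu\in\mathcal N$ and fixed $\mu$, \eqref{upper} gives
$u_\nu(E)\le R_E(\mu)$ for almost every $E$. Both sides are subharmonic in
$E$, so this holds everywhere. Hence $u_\nu\le U$.

Given $E$, choose $X_L$ attaining the maximum in Theorem \ref{B} for
$f=h-E$, and pass to a subsequence with weak limit $\nu$. The function
$\lambda\mapsto\log|E-\lambda|$ is upper semicontinuous, so
$u_\nu(E)\ge U(E)$.
\end{proof}

We finish by checking that $V_L$ cannot be omitted from Theorem \ref{A}.
That separable symbols on a square can violate \eqref{AF} is familiar in the
physics literature (cf.\ \cite{WSW,XXH}).

\begin{example}\label{square}
Take $h=x^2+2x^{-1}+y+y^{-1}$ and $\Lambda_L=[-L,L]^2\cap\ZZ^2$, and put
$N:=2L+1$. Let $\rho(\lambda,t)$, $t\in\RR$, be the Ronkin function of
$x^2+2x^{-1}-\lambda$. By Jensen's formula it is continuous in $(\lambda,t)$,
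and it tends to $+\infty$ as $|t|\to\infty$, locally uniformly in $\lambda$.

Diagonalizing in the $y$-direction gives
\[
\det T_{\Lambda_L}(h-E)=\prod_{j=1}^N\det T_{\{1,\dots,N\}}
\Big(x^2+2x^{-1}+2\cos\tfrac{\pi j}{N+1}-E\Big).
\]
Apply Lemma \ref{gram}(ii) with $d=1$ to each factor, using the best value of
$t$ for that factor. The constants are uniform for bounded $E$, and so
\[
\limsup_{L\to\infty}\frac{\log|\det T_{\Lambda_L}(h-E)|}{N^2}
\le u^*(E):=\frac1\pi\int_0^\pi\min_t\rho(E-2\cos\theta,t)\,d\theta .
\]
On the other hand, $R_E(\mu_1,\mu_2)$ is convex and even in $\mu_2$, whence
\[
U(E)=\min_t\frac1\pi\int_0^\pi\rho(E-2\cos\theta,t)\,d\theta .
\]

The factorizations
\[
x^2+2x^{-1}=\frac{x^3+2}x,\qquad x^2+2x^{-1}-3=\frac{(x-1)^2(x+2)}x
\]
show that $\rho(0,\cdot)$ is minimal only at $t=\frac13\log2$, while
$\rho(3,\cdot)$ is minimal only at $t=0$. For $E=\frac32$, the argument
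$E-2\cos\theta$ passes through both $0$ and $3$. No single $t$ is then optimal
for all $\theta$, and so $u^*(\frac32)<U(\frac32)$. By continuity, $u^*<U$ on
a neighborhood of $\frac32$ in $\CC$.

Thus the measures $\nu(T_{\Lambda_L}(h))$ do not converge to
$\frac1{2\pi}\Delta U$. By Theorem \ref{A}, they almost surely do so once a
random potential of size $\exp(-L^{\delta/2})$ is added within distance
$L^{1-\delta}$ of the boundary.
\end{example}

\end{document}
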